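\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\amod}{\mathfrak{mod}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}

\title{Polycyclic subgroups of asymptotically rigid mapping class groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Genevois, Lonjou, and Urech proved that, in the asymptotically rigid mapping class group of any locally finite planar tree, every polycyclic subgroup is virtually abelian and undistorted. We give a short proof of this theorem, based on the action on the punctures. It needs neither strand diagrams nor cube complexes.
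\end{abstract}

\tableofcontents

\section{Introduction}

Thompson's groups can be combined with braid groups in several ways. One of them is to let Thompson-like transformations act on a planar surface with infinitely many punctures. This leads to the group of Greenberg and Sergiescu \cite{GrS}, to the braided Ptolemy--Thompson group \cite{FK}, and to the braided Houghton groups \cite{Deg,Fun}.

A common framework for these examples was set up in \cite{GLUI}. Thicken a locally finite planar tree $A$ into a surface, puncture it at the vertices, and cut it across the edges into once-punctured polygons. The \emph{asymptotically rigid mapping class group} $\amod(A)$ consists of the mapping classes that take all but finitely many polygons to polygons. The purpose of this article is to give a new proof of the following result of Genevois, Lonjou, and Urech \cite[Theorem~1.1]{GLUII}.

\begin{thm}\label{thm:Main}
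For every locally finite planar tree $A$, every polycyclic subgroup $P \leq \amod(A)$ is virtually abelian. Moreover, $P$ is undistorted in each finitely generated group $K$ such that $P \leq K \leq \amod(A)$.
\end{thm}

The proof in \cite{GLUII} develops a calculus of braided strand diagrams, identifies $\amod(A)$ with a group of such diagrams, builds a cube complex from them, and shows that this complex is CAT(0). It then appeals to results on polycyclic and purely elliptic actions on cube complexes, on solvable subgroups and normalisers in braid groups, on subgroup separability, and on distortion in nilpotent groups. Abadie \cite{Abadie} later obtained CAT(0) cube complexes without diagrams for the trees that define the braided Higman--Thompson groups.

Our proof uses none of this. Apart from textbook facts on braids and plane topology, its only input is that finitely generated abelian subgroups of Artin's braid groups are undistorted, a classical result on which \cite{GLUII} also relies.

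\paragraph{Sketch of proof.} Choose a root in $A$, and let $p$ be the map that sends a puncture to its parent. Each $g \in \amod(A)$ commutes with $p$ outside a finite set. Hence, on the infinite orbits of $g$, the maps $g^{-k}pg^k$ stabilise pointwise as $k \to + \infty$, and their limit commutes \emph{exactly} with the centraliser of $g$. If $g$ has an infinite orbit, the pigeonhole principle applied to this limit produces an orbit that leaves the root at linear speed and is preserved by a finite-index subgroup of the centraliser. This allows us to split $\langle g \rangle$ off an abelian subgroup, up to finite index and with a linear bound on the exponent of $g$.

By induction on the rank, we are left with abelian subgroups that fix every puncture. Such a subgroup embeds in the mapping class group of a finitely punctured plane, and the embedding is Lipschitz for the metric of any finitely generated overgroup. Thus finitely generated abelian subgroups of $\amod(A)$ are undistorted. This property alone forces polycyclic subgroups to be virtually abelian.

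\paragraph{Earlier ideas.} Separating the braid part of an abelian subgroup from the rest is the strategy of \cite[Proposition~6.3]{GLUII}, where the separation is provided by the cube complex. The idea of controlling the braid part by forgetting strands is taken from \cite[Proposition~6.5]{GLUII}: our Lemma~\ref{lem:Finite} is a topological counterpart of Claim~6.7 there, and we prove it by a change of coordinates. Similar cocycles are classical in surface dynamics \cite{GP}; see \cite{Bra} for a recent application to distortion. Proposition~\ref{prop:Orbits} is analogous to the description of the dynamics of Thompson's group $V$ by revealing pairs \cite{Brin}, which is used in \cite{BBG} to study centralisers and to prove that cyclic subgroups are undistorted. Finally, Lemma~\ref{lem:Polycyclic} is a form of the translation number argument of Gersten and Short \cite{GS}.

\paragraph{Organisation of the article.} Section~\ref{sec:Mod} contains the definitions. Orbits of punctures are studied in Section~\ref{sec:Orbits}, and subgroups fixing all the punctures in Section~\ref{sec:Forget}. The two are combined in Section~\ref{sec:Polycyclic} to prove Theorem~\ref{thm:Main}. Section~\ref{sec:Last} collects a few remarks.

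\section{Asymptotically rigid mapping class groups}\label{sec:Mod}

\subsection{Definitions and notation}

Throughout, $A$ is a locally finite tree in the plane whose vertex-set $\V$ is closed and discrete, and $\mathscr{S}(A)$ is the oriented surface with boundary obtained by thickening it. We call the points of $\V$ \emph{punctures} and treat them as marked points: homeomorphisms of $\mathscr{S}(A)$ permute them and isotopies do not move them. Disjoint arcs, one across each edge of $A$, cut $\mathscr{S}(A)$ into \emph{polygons} $P_v$, $v \in \V$. The polygon $P_v$ is a closed disc whose only puncture is $v$, and its \emph{sides} are alternately cutting arcs and segments of $\partial \mathscr{S}(A)$.

A non-empty connected union of finitely many polygons is called \emph{admissible}. A \emph{support} of a homeomorphism $\varphi$ is an admissible subsurface $\Sigma$ such that $\varphi(\Sigma)$ is admissible and $\varphi$ maps each polygon outside $\Sigma$ onto a polygon. Any larger admissible subsurface is then a support too. The elements of $\amod(A)$ are the isotopy classes of the orientation-preserving homeomorphisms that have a support. This group acts on $\V$.

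We write $|\cdot|_K$ for the word length of a group $K$ with respect to some finite symmetric generating set, and $f \preceq f'$ if $f \leq Cf'+C$ for some constant $C$. A finitely generated subgroup $H \leq K$ is \emph{undistorted in $K$} if $|h|_H \preceq |h|_K$ for $h \in H$. It is enough to check this on a finite-index subgroup of $H$. A finitely generated subgroup of $\amod(A)$ is called \emph{undistorted} if it is undistorted in all the finitely generated subgroups that contain it.

\subsection{Rooting the tree}

Fix a root $o \in \V$. Let $\delta(v)$ be the \emph{depth} of a vertex $v$, i.e.\ its distance to $o$, and let $p(v)$ be its parent, with the convention $p(o)=o$. Since $A$ is locally finite, $p$ is finite-to-one.

For $v \neq o$, number the sides of $P_v$ counterclockwise, side $0$ being shared with $P_{p(v)}$. The \emph{$i$th child} of $v$ is the one whose polygon is glued along side $2i$. Choose a simple arc $a_v$ that runs from $v$, through the interior of $P_v$, to an interior point of side $1$. Note that this side lies in $\partial \mathscr{S}(A)$. Choose likewise an arc $a_o$ in $P_o$ from $o$ to $\partial \mathscr{S}(A)$. We call the arcs $a_v$ \emph{slits}.

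\begin{lemma}\label{lem:Representative}
Every $g \in \amod(A)$ has a representative $\varphi$, with a support $\Sigma$ containing $o$, such that for every vertex $v \notin \Sigma$:
\begin{itemize}
\item[(i)] $g$ sends the $i$th child of $v$ to the $i$th child of $gv$, for every $i$;
\item[(ii)] $\varphi(a_v)=a_{gv}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a representative $\varphi$ with a support $\Sigma$ so large that both $\Sigma$ and $\varphi(\Sigma)$ contain $o$. Let $v \notin \Sigma$. Side $0$ is the only side of $P_v$ that separates $v$ from the punctures of $\Sigma$, and the same holds for $P_{gv}$ and $\varphi(\Sigma)$. So $\varphi : P_v \to P_{gv}$ sends side $0$ to side $0$. As it preserves the orientation, it respects the whole numbering. The children of $v$ also lie outside $\Sigma$, so (i) follows.

Both $\varphi(a_v)$ and $a_{gv}$ join the only puncture of the disc $P_{gv}$ to its side $1$. Hence the former can be moved to the latter by an isotopy of $P_{gv}$ that fixes the puncture and the other sides. Performing all these isotopies simultaneously gives (ii).
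\end{proof}

\begin{cor}\label{cor:Depth}
For every $g \in \amod(A)$, the equality $p(gv)=gp(v)$ holds for all but finitely many $v \in \V$. Moreover, given $v \in \V$ and a finitely generated subgroup $K \leq \amod(A)$, we have $\delta(hv) \preceq |h|_K$ for $h \in K$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:Representative}(i), $gv$ is a child of $gp(v)$ unless $v$ belongs to the finite set $E=p^{-1}(\V \cap \Sigma)$. This proves the first assertion. It also shows that the function $v \mapsto \delta(gv)-\delta(v)$ has the same value at $v$ and at $p(v)$ when $v \notin E$. So this function takes all its values on $E$, and is bounded. Applying this to the generators of $K$ yields the second assertion.
\end{proof}

\section{Orbits of punctures}\label{sec:Orbits}

The following dichotomy is our substitute for the action on a cube complex.

\begin{prop}\label{prop:Orbits}
Let $g \in \amod(A)$. Either some positive power of $g$ fixes every puncture, or there exists $v \in \V$ such that:
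\begin{itemize}
\item[(i)] $\delta(g^kv)/k$ has a positive limit as $k \to + \infty$;
\item[(ii)] the set $\langle g \rangle v$ is preserved by a finite-index subgroup of the centraliser of $g$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose first that all the orbits of $g$ in $\V$ are finite. Let $\Sigma$ be given by Lemma~\ref{lem:Representative}, and let $E$ be the union of the orbits that meet $\Sigma$. The set $p^{-1}(E)$ is finite and contains $o$. Choose $k \geq 1$ such that $g^k$ fixes it pointwise. We check by induction on the depth that $g^k$ fixes every vertex $v$. If $p(v) \in E$, this holds by the choice of $k$. Otherwise, the orbit of $p(v)$ avoids $\Sigma$, so $g^k$ sends the children of $p(v)$, in order, to those of $g^kp(v)=p(v)$. Hence $g^kv=v$.

Suppose now that the set $\Omega$ of infinite orbits of $g$ is non-empty, and let $W \subset \V$ be their union. By Corollary~\ref{cor:Depth}, there is a finite set $D \ni o$ outside which $pg=gp$. If $v \in W$, then $g^kv \notin D$ for all large $k$, so the sequence $g^{-k}p(g^kv)$ is eventually constant. Denote its eventual value by $q(v)$, so that
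\begin{equation}\label{eq:q}
g^kq(v)=p(g^kv) \quad \text{for all large $k$.}
\end{equation}
Since $p$ is finite-to-one, $q(v)$ belongs to $W$. If $h \in \amod(A)$ commutes with $g$, then $h$ preserves $W$, and Corollary~\ref{cor:Depth} applied to $h$ gives
$$g^kq(hv)=p(hg^kv)=hp(g^kv)=g^khq(v) \quad \text{for all large $k$.}$$
Thus $q$ commutes with the centraliser of $g$. In particular it commutes with $g$, so it induces a map $q : \Omega \to \Omega$.

\begin{claim}\label{claim:Periodic}
The set of periodic points of $q : \Omega \to \Omega$ is finite and non-empty.
\end{claim}

Let $\Omega_0 \subset \Omega$ be the finite set of the infinite orbits that meet $D$. If $O \in \Omega \setminus \Omega_0$, then $q$ agrees with $p$ on $O$, so the minimal depth of $q(O)$ is smaller than that of $O$. As depths are non-negative, every sequence $O,q(O),q^2(O),\ldots$ must visit $\Omega_0$ infinitely often. Hence $q$ has a cycle, and each of its cycles passes through $\Omega_0$. Distinct cycles are disjoint, so the claim follows.

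The centraliser of $g$ permutes the periodic points of $q$. So, if $\langle g \rangle v$ is one of them, then (ii) holds. Write $q^m(v)=g^{-r}v$ with $m \geq 1$ and $r \in \mathbb{Z}$. Applying \eqref{eq:q} $m$ times, we get $g^{k-r}v=p^m(g^kv)$, and therefore
$$\delta(g^kv)=\delta(g^{k-r}v)+m \quad \text{for all large $k$.}$$
This rules out $r=0$, and also $r<0$ because depths are non-negative. We conclude that $\delta(g^kv)/k \to m/r>0$.
\end{proof}

\section{Forgetting punctures}\label{sec:Forget}

We now deal with the first alternative of Proposition~\ref{prop:Orbits}.

\begin{prop}\label{prop:Pure}
A finitely generated abelian subgroup of $\amod(A)$ that fixes every puncture is undistorted.
\end{prop}

\subsection{Warm up: the finitely punctured plane}

Let $\B_n$ be the braid group on $n$ strands, $P\B_n$ its pure subgroup, and $z_n$ the full twist. Let $\M_n$ be the orientation-preserving mapping class group of $\mathbb{C}$ punctured at the $n$th roots of unity. Recall that $\M_n \cong \B_n/\langle z_n \rangle$, and that this is also the mapping class group of an $n$-punctured closed disc whose boundary is allowed to move; see \cite[Chapter~9]{FM}.

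Braid groups are biautomatic \cite[Chapter~9]{ECH}, so \cite[Theorem~III.$\Gamma$.4.10]{BH} gives:

\begin{thm}\label{thm:Braid}
Every finitely generated abelian subgroup of $\B_n$ is undistorted in $\B_n$.
\end{thm}

The same then holds in $\M_n$. Indeed, $\M_1$ is trivial, and for $n \geq 2$ we have $P\B_n= \langle z_n \rangle \times N$, where $N$ is the kernel of the linking number of the first two strands. The property passes from $\B_n$ to its finitely generated subgroup $N$, and $N$ embeds in $\M_n$ with finite index.

We also need a standard change of coordinates. A \emph{ray} is the image of a proper embedding of $[0,+\infty)$. Let $R_n \subset \mathbb{C}$ be the union of the $n$ rays $\{t\omega \mid t \geq 1\}$, where $\omega^n=1$, and let $C_n \leq \M_n$ be the finite subgroup given by the rotations preserving $R_n$.

\begin{fact}\label{fact:Rays}
\leavevmode
\begin{itemize}
\item[(i)] Any union of $n$ disjoint rays in an oriented plane is sent to $R_n$ by some orientation-preserving homeomorphism onto $\mathbb{C}$.
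\item[(ii)] In a closed half-plane, any two unions of $n$ disjoint rays avoiding the boundary differ by a homeomorphism that is the identity on the boundary.
\item[(iii)] An orientation-preserving homeomorphism of $\mathbb{C}$ that preserves $R_n$ represents an element of $C_n$.
\end{itemize}
\end{fact}

Indeed, in each case, adding a point at infinity and cutting along the rays leaves a closed disc, by the Schoenflies theorem. A homeomorphism between the boundaries of two discs extends to the discs, uniquely up to isotopy by Alexander's trick.

\subsection{A cocycle with finitely many values}

The interior $\Pi$ of $\mathscr{S}(A)$ is homeomorphic to a plane. Fix $n \geq 1$. For every subset $X \subset \V$ of cardinality $n$, the set $a_X := \bigcup_{v \in X} (a_v \cap \Pi)$ is a union of $n$ disjoint rays in $\Pi$, starting at the points of $X$. Choose an orientation-preserving homeomorphism $m_X : \Pi \to \mathbb{C}$ that sends $a_X$ to $R_n$. If $g \in \amod(A)$ is represented by $\varphi$, set
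$$c(g,X) := \left[ m_{gX} \circ \varphi \circ m_X^{-1} \right] \in \M_n.$$
This class does not depend on the representative $\varphi$, and
\begin{equation}\label{eq:Cocycle}
c(gh,X)=c(g,hX) \, c(h,X) \quad \text{for all $g,h \in \amod(A)$.}
\end{equation}

\begin{lemma}\label{lem:Finite}
For each $g \in \amod(A)$, the element $c(g,X)$ takes only finitely many values as $X$ ranges over the subsets of $\V$ of cardinality $n$.
\end{lemma}

\begin{proof}
Let $\varphi$ and $\Sigma$ be given by Lemma~\ref{lem:Representative}. The cutting arcs in $\partial \Sigma$ cut off finitely many disjoint closed half-planes $U_1, \ldots, U_s$ from $\Pi$. Call the \emph{type} of $X$ the data of the set $X \cap \Sigma$ and of the numbers $|X \cap U_i|$. There are finitely many types, so it suffices to prove that $c(g,Y) \in C_n \, c(g,X) \, C_n$ whenever $X$ and $Y$ have the same type.

Applying Fact~\ref{fact:Rays}(ii) in each $U_i$, we find a homeomorphism $\theta$ of $\Pi$ that is the identity on $\Sigma \cap \Pi$ and sends $a_X$ to $a_Y$. (It is not required to preserve $\V$.) Then $\theta' := \varphi \theta \varphi^{-1}$ sends $a_{gX}$ to $a_{gY}$. Indeed, inside $\varphi(\Sigma)$ these two sets coincide and $\theta'$ is the identity, while outside $\varphi(\Sigma)$ they agree with $\varphi(a_X)$ and $\varphi(a_Y)$ by Lemma~\ref{lem:Representative}(ii). Now
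$$m_{gY} \, \varphi \, m_Y^{-1} = \left( m_{gY} \, \theta' \, m_{gX}^{-1} \right) \left( m_{gX} \, \varphi \, m_X^{-1} \right) \left( m_X \, \theta^{-1} m_Y^{-1} \right).$$
The first and last factors preserve $R_n$ and the orientation, so they represent elements of $C_n$ by Fact~\ref{fact:Rays}(iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Pure}]
If $A$ is finite, then $\amod(A) \cong \M_{|\V|}$, and this case has been settled above. Assume that $A$ is infinite, and let $H$ be our subgroup. For every non-empty finite $X \subset \V$, the map $h \mapsto c(h,X)$ is a morphism on $H$, by \eqref{eq:Cocycle}.

\begin{claim}\label{claim:Injective}
This morphism is injective for a suitable $X$.
\end{claim}

Represent finitely many generators of $H$ by homeomorphisms with a common support $\Sigma$. Each of them fixes the punctures, so it preserves every polygon outside $\Sigma$, as well as $\Sigma$ itself. It therefore preserves every arc along which two of these discs meet, and it fixes the endpoints of this arc because it preserves the orientation. After an isotopy, it is the identity on the boundaries of all these discs. After a further isotopy, it is the identity on the polygons outside $\Sigma$, by Alexander's trick, and on a fixed collar of $\partial \Sigma$. Hence there is a closed disc in $\Pi$, containing the $k$ punctures of $\Sigma$ and no others, such that $H$ lies in the image of its pure braid group under the natural morphism $\iota : P\B_k \to \amod(A)$.

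Let $X$ consist of these $k$ punctures and one more. Up to conjugation, $\beta \mapsto c(\iota(\beta),X)$ is the composition $P\B_k \hookrightarrow \B_{k+1} \to \M_{k+1}$, where the first map adds a trivial strand. This composition is injective, since the last strand has linking number $j$ with each of the others in $z_{k+1}^j$. The claim follows.

Fix such a set $X$, of cardinality $n$, and let $K$ be a finitely generated subgroup containing $H$. By \eqref{eq:Cocycle}, $c(h,X)$ is a product of $|h|_K$ elements of the form $c(s,Y)$, where $s$ is a generator of $K$ and $|Y|=n$. By Lemma~\ref{lem:Finite}, there are only finitely many such elements. Hence
\begin{equation}\label{eq:Lipschitz}
|c(h,X)|_{\M_n} \preceq |h|_K \quad \text{for $h \in K$.}
\end{equation}
On the other hand, the image of $H$ in $\M_n$ is an undistorted copy of $H$, so $|h|_H \preceq |c(h,X)|_{\M_n}$ for $h \in H$. Together, these estimates show that $H$ is undistorted in $K$.
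\end{proof}

\section{Polycyclic subgroups}\label{sec:Polycyclic}

\subsection{Distortion of abelian subgroups}

\begin{thm}\label{thm:Abelian}
Every finitely generated abelian subgroup $H \leq \amod(A)$ is undistorted.
\end{thm}

\begin{proof}
We use induction on the torsion-free rank of $H$. If every element of $H$ has a positive power that fixes all the punctures, as happens in rank zero, then Proposition~\ref{prop:Pure} applies to a finite-index subgroup of $H$ and we are done.

Otherwise, there exist $g \in H$ and $v \in \V$ satisfying (i) and (ii) of Proposition~\ref{prop:Orbits}. The stabiliser $H_v$ of $v$ meets $\langle g \rangle$ trivially, so it has smaller rank than $H$ and is undistorted by induction. The stabiliser in $H$ of the set $\langle g \rangle v$ is $\langle g \rangle \times H_v$, and it has finite index by (ii).

Let $K$ be a finitely generated subgroup containing $H$, and let $h=g^ku$ with $k \in \mathbb{Z}$ and $u \in H_v$. By (i) and Corollary~\ref{cor:Depth},
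$$|k| \preceq \delta \big( g^{|k|}v \big) = \delta \big( h^{\pm 1}v \big) \preceq |h|_K.$$
Since $u=g^{-k}h$, it follows that
$$|h|_H \preceq |k|+|u|_{H_v} \preceq |k|+|u|_K \preceq |k|+|h|_K \preceq |h|_K.$$
Thus $\langle g \rangle \times H_v$ is undistorted in $K$, and so is $H$.
\end{proof}

\subsection{From abelian to polycyclic subgroups}

The last step is a general fact. Recall that all subgroups of a polycyclic group are finitely generated.

\begin{lemma}\label{lem:Polycyclic}
Let $P$ be a polycyclic group. If all its abelian subgroups are undistorted in $P$, then $P$ is virtually abelian.
\end{lemma}

\begin{proof}
The hypothesis passes to subgroups. By induction on the length of a subnormal series with cyclic factors, we may therefore assume that $P=N \langle t \rangle$, where $N$ is normal and virtually abelian. Let $e$ be the index in $N$ of a normal free abelian subgroup of finite index. The $e$th powers of the elements of $N$ generate a subgroup $L \cong \mathbb{Z}^d$, which has finite index in $N$ and is normal in $P$.

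Let $\| \cdot \|$ be the $\ell^1$-norm on $L$. By hypothesis, there is a constant $C$ such that $\|x\| \leq C |x|_P$ for all $x \in L$. For $k \in \mathbb{Z}$ and $j \geq 1$, we get
$$j \, \| t^k x t^{-k} \| = \| t^k x^j t^{-k} \| \leq C \left( 2|t^k|_P + j |x|_P \right).$$
Dividing by $j$ and letting $j \to + \infty$ gives $\| t^kxt^{-k} \| \leq C|x|_P$ for every $k$. So each $x \in L$ has only finitely many conjugates under $\langle t \rangle$. Consequently, some $t^k$ with $k \geq 1$ commutes with a basis of $L$, and $L \langle t^k \rangle$ is an abelian subgroup of finite index in $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $P \leq \amod(A)$ be polycyclic. By Theorem~\ref{thm:Abelian}, its abelian subgroups are undistorted in $P$. So $P$ has an abelian subgroup $H$ of finite index, by Lemma~\ref{lem:Polycyclic}. If $K \leq \amod(A)$ is finitely generated and contains $P$, then $H$ is undistorted in $K$, again by Theorem~\ref{thm:Abelian}. Hence so is $P$.
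\end{proof}

\section{Concluding remarks}\label{sec:Last}

\paragraph{Braid subgroups.} The estimate \eqref{eq:Lipschitz} also shows that, for $A$ infinite, the braid group of an admissible subsurface is undistorted, as in \cite[Theorem~1.3]{GLUII}. Keep the notation from the proof of Claim~\ref{claim:Injective}. For $\beta \in P\B_{k+1}$, let $\bar{\beta}$ be obtained by deleting the last strand, and let $\ell(\beta)$ be the linking number of the first and last strands. The morphism $\beta \mapsto \bar{\beta} z_k^{-\ell(\beta)}$ kills $z_{k+1}$ and is the identity on $P\B_k$. So $P\B_k$ is a retract of a finite-index subgroup of $\M_{k+1}$. It is therefore undistorted in $\M_{k+1}$, and \eqref{eq:Lipschitz} implies that $\iota(P\B_k)$ is undistorted.

\paragraph{Other surfaces and Chambord groups.} The proof of Theorem~\ref{thm:Main} also works if the polygon $P_o$ is left unpunctured, as for some of the surfaces in \cite{Abadie}. One takes supports $\Sigma$ with $P_o \subset \Sigma \cap \varphi(\Sigma)$, declares that every element fixes $o$, and only uses sets $X$ that avoid $o$. Besides, the conclusion of the theorem passes to subgroups. It therefore carries over to the Chambord groups of \cite{GLUII}, through their realisation by asymptotically rigid homeomorphisms \cite[Remark~3.9]{GLUII}.

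\paragraph{Cube complexes.} The diagrams and cube complexes of \cite{GLUII} have other applications, such as the finiteness of subgroups with property $(FW_\omega)$. Those results are not reproved here.

\end{document}
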